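\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\Large\bf Fate of the exotic doubly charmed baryon at the two-pion cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exotic doubly charmed baryon in $S$-wave $\Xi_{cc}K$ scattering with strangeness and isospin $(S,I)=(1,0)$, without a cutoff or a parametrization of the amplitude. The left-hand cut due to two-pion exchange is calculated at one loop and is shown to be attractive. From this sign, unitarity, and explicit assumptions on the size of the amplitude on the cut, we prove that the scattering length and one phase shift confine the exotic pole to an interval. For the central lattice values at $m_\pi\simeq208$ and $305$~MeV there is exactly one nearby pole, a virtual state. The picture changes for lighter pions. At a critical mass, estimated at $145$--$195$~MeV, the virtual state meets a shadow pole at the two-pion branch point, and both leave the second Riemann sheet. At the physical pion mass this sheet then contains no nearby pole. To first order in the two-pion discontinuity, the exotic state is a pair of poles just behind the cut, with a mass of $4076$--$4092$~MeV. We also give the ranges of the scattering length for which these conclusions hold, since the lattice errors are still sizable.
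\end{abstract}

\section{Introduction}

Hadrons whose flavor quantum numbers require more than three quarks offer the cleanest evidence for exotic states in QCD~\cite{reviews}. The doubly charmed sector has become a good place to look for them, now that LHCb has observed all three ground states $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$~\cite{LHCb}.

Guo~\cite{Guo} predicted exotic baryons in the scattering of these states off $\pi$, $K$ and $\eta$ by unitarizing the leading-order (LO) chiral amplitudes. The one closest to its threshold appears in $\Xi_{cc}K$ scattering with $(S,I)=(1,0)$ and has the quark content $ccud\bar s$. It was bound or virtual depending on the cutoff. The chiral amplitudes were later extended to higher orders~\cite{Yan,Liang}, and a quark model gives a state bound by $7$~MeV~\cite{QM}. The first lattice simulation, at $m_\pi\simeq208$ and $305$~MeV, finds a virtual state from the effective range expansion (ERE)~\cite{Yi}. Wang and Guo~\cite{WG} have fitted these data with unitarized next-to-leading-order amplitudes and extrapolated to the physical point. They note that the effective range is not robustly determined.

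Both analyses of the lattice data rest on a parametrization, and neither parametrization contains the two-pion left-hand cut. This cut starts at the center-of-mass momentum $k=im_\pi$. The lattice ERE parameters put the pole at $|k|\simeq180$--$200$~MeV, which is short of the cut in the simulations but beyond its starting point in nature.

In this work we replace the parametrization by inequalities and follow the pole through its collision with the cut. Several ingredients are known. Constraints on poles from analyticity and unitarity go back to Ref.~\cite{vK} and underlie the representation of Ref.~\cite{Zheng}. The conformal variable and outer function used below are standard for form factors~\cite{Okubo}, and Nevanlinna--Pick bounds were applied to lattice amplitudes in Ref.~\cite{Salg}. The interplay of virtual states with the logarithmic cut from one-particle exchange has been studied for the $T_{cc}$~\cite{Du} and in three-body systems~\cite{Dawid}. What we add is a positive spectral representation that includes an attractive two-pion cut, the resulting bounds on the exotic pole, and the identification of its Riemann sheet at the physical pion mass.

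\section{Chiral Lagrangian, partial-wave amplitude, and its two-pion cut}\label{sec.cut}

We work in the isospin limit with the LO Lagrangian
\begin{equation}
\mathcal L=\bar\psi_{cc}\Big(i\gamma^\mu D_\mu-m_0+\frac{g_A}{2}\gamma^\mu\gamma_5u_\mu\Big)\psi_{cc}
+\frac{F^2}{4}\langle u_\mu u^\mu+\chi_+\rangle ,
\end{equation}
in the standard notation~\cite{Guo,Liang}. The spin-$3/2$ partner $\Xi_{cc}^*$ is included through heavy diquark spin symmetry~\cite{Hu}. The baryon is static and the mesons are relativistic. The $S$-wave amplitude and the $\bS$ matrix are
\begin{equation}\label{eq.pw}
f(k)=\frac{1}{16\pi k^2}\int_{-4k^2}^{0}dt\,\mT(\omega,t),\qquad \bS(k)=1+2ikf(k),
\end{equation}
where $\omega=\sqrt{m_K^2+k^2}$ and the Weinberg--Tomozawa term is $\mT=\omega/(2F^2)$. A pole on the second Riemann sheet (RS) corresponds to a zero of $\bS$ in the upper half of the $k$ plane. A virtual state is a zero at $k=i\kappa$ with real $\kappa>0$.

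The two-pion discontinuity of $\mT$ follows from the pion--kaon and pion--baryon tree amplitudes. Each has the isospin structure $\delta^{ba}T^++\frac12[\tau^b,\tau^a]T^-$. Let $L$ be the average of the incoming and outgoing pion momenta, $P$ the sum of the kaon momenta, $v$ the baryon velocity, and $\nu=v\cdot L$. Then
\begin{equation}
T_K^+=\frac{t}{4F^2},\qquad T_K^-=\frac{P\cdot L}{2F^2},
\end{equation}
and the spin-nonflip baryon amplitudes are
\begin{equation}
T_\Xi^+=\sum_R\frac{g_R^2}{2F^2}\frac{\Delta_RQ}{\Delta_R^2-\nu^2},\qquad
T_\Xi^-=\frac{\nu}{2F^2}\Big[1+\sum_R\frac{g_R^2\,Q}{\Delta_R^2-\nu^2}\Big],
\end{equation}
with $Q=t/2-m_\pi^2+\nu^2$. The sum runs over two intermediate states:
\begin{itemize}
\item $\Xi_{cc}^*$, with $g_R^2=8g_A^2$ and $\Delta_R$ equal to the hyperfine splitting;
\item $\Xi_{cc}$, with $g_R^2=g_A^2$ and $\Delta_R=(t-2m_\pi^2)/(4m_{\Xi_{cc}})$. This small recoil term is kept only because it gives the correct behavior at $t=4m_\pi^2$.
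\end{itemize}
The spin-flip amplitudes produce a spin--orbit force, which does not act in the $S$ wave.

With both pions on shell one has $L^2=-p^2$, where $p^2=t/4-m_\pi^2$. Hence $\nu=ipx$, with $x$ the cosine of the $t$-channel angle. Unitarity in the $t$ channel gives
\begin{equation}
\im_t\mT=\frac{p}{16\pi\sqrt t}\,\big\langle\,3\,T_K^+T_\Xi^++2\,\tau_1\!\cdot\!\tau_2\;T_K^-T_\Xi^-\big\rangle ,
\end{equation}
where the brackets denote the average over the direction of $L$. For any function $\phi$, $\langle (P\cdot L)\,\nu\,\phi(\nu^2)\rangle=-2\omega p^2\langle x^2\phi\rangle$. With $\tau_1\cdot\tau_2=-3$ for $I=0$ we obtain
\begin{equation}\label{eq.imt}
\im_t\mT=\frac{p}{16\pi F^4\sqrt t}\Big[\frac{3t}{4}X+\omega Y\Big],
\end{equation}
\begin{align}
X&=\sum_R\frac{g_R^2}{2}\int_0^1\!dx\,\frac{\Delta_RQ}{\Delta_R^2+p^2x^2}
=\sum_R\frac{g_R^2}{2}\Big[\frac{B_R\theta_R}{p}-\Delta_R\Big],\\
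Y&=p^2+3\sum_Rg_R^2\int_0^1\!dx\,\frac{p^2x^2Q}{\Delta_R^2+p^2x^2}
=p^2+\sum_Rg_R^2\Big[3B_R\Big(1-\frac{\Delta_R\theta_R}{p}\Big)-p^2\Big].
\end{align}
Here $B_R=2p^2+m_\pi^2+\Delta_R^2$ and $\theta_R=\arctan(p/\Delta_R)$. As a check, a single state with $\Delta_R=0$ gives $4Y=t-4m_\pi^2+g_R^2(5t-8m_\pi^2)$. This is the known sum of the football diagram and one triangle diagram in the nucleon--nucleon force~\cite{KBW}.

Under the projection~\eqref{eq.pw}, a factor $1/(t'-t)$ turns into $\ln(1+4k^2/t')$. On the right lip $k=i\kappa+0$ of the cut this logarithm has imaginary part $\pi$ for $t'<4\kappa^2$. Therefore, for $m_\pi<\kappa<m_K$,
\begin{equation}\label{eq.ims}
\im\bS(i\kappa+0)=\frac{1}{8\pi\kappa}\int_{4m_\pi^2}^{4\kappa^2}\!dt\,\im_t\mT
=\frac{1}{32\pi^2F^4\kappa}\int_0^{\sqrt{\kappa^2-m_\pi^2}}\!dp\;p^2\Big[3E_pX+\frac{\omega Y}{E_p}\Big],
\end{equation}
with $E_p=\sqrt{p^2+m_\pi^2}$. Since $Q=t/2-m_\pi^2-p^2x^2\ge t/4$, both $X$ and $Y$ are positive. Thus \emph{at one loop $\im\bS>0$ on the two-pion cut, for any axial coupling and any positive hyperfine splitting}. This is the sign of an attractive force.

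\section{Unitarity, analyticity, and the exotic pole}\label{sec.bounds}

The results of this section do not use the chiral expansion. We divide the left-hand cut at a point $\kappa=b>m_\pi$, choose a number $M\ge1$, and define
\begin{equation}
\chi(k)=\frac{\ln M}{\pi}\,{\rm arsinh}\frac kb,\qquad
\tilde\bS=e^{2i\chi}\,\bS,\qquad \Theta(\kappa)=M^{\frac2\pi\arcsin(\kappa/b)} .
\end{equation}
The factor $e^{2i\chi}$ has no zeros. It is unimodular for real $k$, equals $1/\Theta$ at $k=i\kappa$ for $\kappa<b$, and has modulus $1/M$ for $\kappa>b$. Our assumptions are the following.
\begin{enumerate}
\item[(i)] $\bS$ is analytic in the upper half plane cut along $k=i\kappa$, $\kappa\ge m_\pi$. It is polynomially bounded, continuous up to the boundary, and obeys $\bS(-k^*)=\bS(k)^*$. In particular there is no bound state.
\item[(ii)] $|\bS|\le1$ for real $k$. Up to and slightly beyond a momentum $k_1$ the scattering is elastic, $\bS=e^{2i\delta}$, with $\delta\simeq a_0k$ at threshold and $|\delta+\chi|<\pi/2$.
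\item[(iii)] $|\bS|\le M$ on the far cut $\kappa\ge b$.
\item[(iv)] On the near cut $m_\pi\le\kappa\le b$, the function $\bS(i\kappa+0)$ is H\"older continuous, with $\im\bS\ge0$ and $\re\bS\ge-c\,\Theta$ for some $c<1$.
\end{enumerate}
Assumption (i) is the usual partial-wave analyticity. The $u$-channel singularities lie beyond $\kappa=m_K$ or on the other branch of $\omega$, and the lattice spectrum shows no bound state~\cite{Yi}. The sign in (iv) is that of Eq.~\eqref{eq.ims}. Inelastic channels such as $\Lambda_cD_s$ and compact five-quark states above $k_1$ are not restricted further.

We introduce
\begin{equation}
y=\sqrt{-\frac1{k^2}-\frac1{b^2}},\qquad h(y)=\frac{1-\tilde\bS}{1+\tilde\bS}.
\end{equation}
The cut $k$ half plane is mapped onto $\re y>0$ with a slit along $0<y\le y_\pi=\sqrt{1/m_\pi^2-1/b^2}$. The threshold goes to $y=\infty$, the right lip to $y+i0$, and both the physical region and the far cut to the imaginary axis. Poles on the second RS are the solutions of $h=1$. The two data $a_0$ and $\delta_1=\delta(k_1)$ enter through
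\begin{equation}\label{eq.data}
A=a_0+\frac{\ln M}{\pi b},\qquad D=v_1^2-Av_1\cot\tilde\delta_1,\qquad
v_1=\sqrt{\frac1{k_1^2}+\frac1{b^2}},\qquad \tilde\delta_1=\delta_1+\chi(k_1).
\end{equation}

The central step is the representation
\begin{equation}\label{eq.rep}
h(y)=\int_{-y_\pi^2}^{v_1^2}d\mu(\xi)\,\frac{y}{y^2+\xi},\qquad
\int d\mu=A,\qquad \int\frac{d\mu(\xi)}{v_1^2-\xi}=\frac{A}{v_1^2-D},
\end{equation}
with a \emph{positive} measure $\mu$. To prove it, note that $\tilde\bS$ is bounded on the boundary, and hence everywhere by the Phragm\'en--Lindel\"of theorem. By (ii)--(iv), $\re\tilde\bS\ge-1$ on the boundary, so that $\re\tilde\bS>-1$ inside. It follows that $h$ is analytic in the slit half plane, with $\re h>-1$. On the upper lip of the slit,
\begin{equation}\label{eq.rho}
\im h=-\varrho,\qquad \varrho=\frac{2\,\im\tilde\bS}{|1+\tilde\bS|^2}\ge0 .
\end{equation}
The function
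\begin{equation}
h_L(y)=\frac2\pi\int_0^{y_\pi}dy'\,\varrho(y')\,\frac{y}{y^2-y'^2}
\end{equation}
has the same discontinuity and is purely imaginary on the imaginary axis. It is bounded, because $\varrho$ is H\"older continuous and vanishes at $y_\pi$. Thus $h_0=h-h_L$ is analytic in the whole half plane and real for real $y$, and its real part is bounded below. Almost everywhere on the imaginary axis,
\[
\re h_0=\frac{1-|\tilde\bS|^2}{|1+\tilde\bS|^2}\ge0 ,
\]
so the Poisson representation gives $\re h_0\ge0$ throughout.

By Cauer's theorem~\cite{Cauer}, a function that is analytic in $\re y>0$, real for real $y$, and has nonnegative real part equals $Cy+\int_0^\infty d\mu(\xi)\,y/(y^2+\xi)$, with $C\ge0$ and $\mu\ge0$. The measure vanishes on any interval of $\xi=v^2$ where the function is continuous and purely imaginary at $y=iv$. By (ii), $h(iv)=-i\tan(\delta+\chi)$ is finite for $k\le k_1$, so $\mu$ is supported below $v_1^2$. Adding $h_L$ extends $\mu$ to $\xi=-y'^2<0$ with the positive weight $(2/\pi)\varrho\,dy'$. Finally, $h\to A/y$ at threshold gives $C=0$ and the total mass, while $h(iv_1)=-i\tan\tilde\delta_1$ gives the last relation in Eq.~\eqref{eq.rep}. That relation also shows that $-y_\pi^2\le D<v_1^2$.

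We now define
\begin{equation}\label{eq.eps}
y_*=\frac A2+\sqrt{\frac{A^2}{4}-D},\qquad
\epsilon=\frac2\pi\int_0^{y_\pi}dy'\,\frac{\varrho(y')\,y'^2}{y_\pi^2-y'^2},
\end{equation}
and call the region $\re y>A/2$ \emph{nearby}. For large $b$ it is the disk $|k-i/A|<1/A$. Three statements follow from (i)--(iv).
\begin{enumerate}
\item[\bf (A)] The nearby region of the second RS contains no complex pole. It contains at most one virtual state with $y>y_\pi$, and this is a simple pole.
\item[\bf (B)] If $A^2>4D$ and $y_*>y_\pi$, the virtual state exists and its position $y_v$ obeys
\begin{equation}\label{eq.bracket}
y_*\le y_v\le A+\epsilon,\qquad \kappa_v=\big(y_v^2+1/b^2\big)^{-1/2}.
\end{equation}
\item[\bf (C)] If $A+\epsilon<y_\pi$ and $\im\bS>0$ for $m_\pi<\kappa<b$, the nearby region of the second RS contains no pole at all, the lips of the cut included.
\end{enumerate}

For (A), write $h=1$ as $\int d\mu/(y^2+\xi)=1/y$. If $y$ is not real, the imaginary part of this equation reads $2\re y\int d\mu/|y^2+\xi|^2=1/|y|^2$. The Cauchy--Schwarz inequality then gives
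\begin{equation}
\frac1{|y|^2}\le A\int\frac{d\mu}{|y^2+\xi|^2}=\frac{A}{2|y|^2\re y},
\end{equation}
so that $\re y\le A/2$. At a real solution the same inequality gives
\begin{equation}\label{eq.slope}
h'(y)=\frac1y-2y^2\int\frac{d\mu}{(y^2+\xi)^2}\le\frac1y-\frac2A .
\end{equation}
This is negative for $y>A/2$. There $h$ can cross the value $1$ only downward, and hence at most once.

For (B) we use the algebraic identity
\begin{equation}
\frac1{y^2+\xi}=\frac1{y^2+D}-\frac{(v_1^2-D)^2}{(y^2+D)^2}\Big[\frac1{v_1^2-\xi}-\frac1{v_1^2-D}\Big]
+\frac{(y^2+v_1^2)(\xi-D)^2}{(y^2+D)^2(y^2+\xi)(v_1^2-\xi)} .
\end{equation}
The square bracket integrates to zero by Eq.~\eqref{eq.rep}, which leaves
\begin{equation}\label{eq.pade}
h(y)=\frac{Ay}{y^2+D}+\frac{y\,(y^2+v_1^2)}{(y^2+D)^2}\int\frac{d\mu(\xi)\,(\xi-D)^2}{(y^2+\xi)(v_1^2-\xi)} .
\end{equation}
This is the remainder formula of a two-point Pad\'e approximant~\cite{Baker}. For $y>y_\pi$ the integral is nonnegative, and the first term equals $1$ at $y_*$. Hence $h(y_*)\ge1$, and since $h(\infty)=0$ there is a solution $y_v\ge y_*$. For $y\ge y_\pi$ one also has
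\begin{equation}\label{eq.upper}
y\,h(y)=A-\int\frac{\xi\,d\mu}{y^2+\xi}\le A+\epsilon ,
\end{equation}
which gives the upper bound in Eq.~\eqref{eq.bracket}.

In case (C), Eq.~\eqref{eq.upper} excludes real solutions with $y\ge y_\pi$. On the lips $\im\bS\neq0$, and complex solutions are excluded by (A). This completes the proof.

For $\epsilon=0$ and $D>0$ the interval~\eqref{eq.bracket} is optimal. A point mass at $\xi=D$ satisfies (i)--(iv) and gives $y_v=y_*$. Two point masses that reproduce the data, placed ever closer to $\xi=0$ and $\xi=v_1^2$, give $y_v\to A$.

It remains to see how the virtual state of (B) can disappear. The two-pion threshold is a square-root branch point in $t$, and the integral in Eq.~\eqref{eq.ims} raises its power to $3/2$. Near $k=im_\pi$, therefore, $\bS$ is analytic in $\zeta=\sqrt{m_\pi^2+k^2}$:
\begin{equation}
\bS=c_0+c_2\zeta^2-\gamma\zeta^3+O(\zeta^4),
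\end{equation}
with real coefficients. The cut plane is $\re\zeta>0$. On the right lip $\zeta=i|\zeta|$ and $\im\bS\simeq\gamma|\zeta|^3$, so Eq.~\eqref{eq.ims} gives $\gamma>0$.

Suppose that the nearby virtual state reaches the branch point at a pion mass $m_c$. Then $c_0=0$ at that mass, and $c_2>0$ by Eq.~\eqref{eq.slope}. Write $\bS=c_0+c_2w^2$ with $w=\zeta-\gamma\zeta^2/(2c_2)+\dots$. This series can be inverted near the origin, again with real coefficients. For small $c_0$ there are thus exactly two zeros near the branch point,
\begin{equation}\label{eq.roots}
\zeta_\pm=\pm\sqrt{-\frac{c_0}{c_2}}-\frac{\gamma\,c_0}{2c_2^2}+O\big(|c_0|^{3/2}\big).
\end{equation}
For $c_0<0$ they are real. One is the virtual state, and the other is a shadow pole with $\zeta<0$. For $c_0>0$ they are complex conjugates with $\re\zeta_\pm=-\gamma c_0/(2c_2^2)+O(c_0^2)$. We arrive at the last statement.
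\begin{enumerate}
\item[\bf (D)] For an attractive cut, $\gamma>0$, the virtual state and its shadow meet at the branch point and both move behind the two-pion cut. For a repulsive cut, $\gamma<0$, both would emerge on the second RS as a complex pair.
\end{enumerate}

\section{Results and discussions}

The lattice ERE parameters are $(a_0,r_0)=(0.697(90),\,1.19(20))$~fm at $m_\pi\simeq208$~MeV and $(0.630(100),\,1.09(19))$~fm at $305$~MeV. The extrapolated scattering length is $a_0=0.730(147)$~fm~\cite{Yi}.

We do not take $r_0$ as a derivative at threshold. The fit serves only to read off the phase shift at $k_1=1.55$~fm$^{-1}$, where the fitted curve and L\"uscher's equation place the first excited level of the $48^3$ lattices. This point is below the $\Lambda_cD_s$ threshold. The $D$-wave $\Xi_{cc}^*K$ channel, which opens near it and is suppressed by spin symmetry, is neglected. For the physical point we extrapolate $\delta_1$ linearly in $m_\pi^2$. We set $b=1.70$~fm$^{-1}$, or $335$~MeV, so that the near cut covers $\sqrt t<670$~MeV.

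The constants $M$ and $c$ are not derived from QCD, and we can only estimate them. Saturating the Weinberg--Tomozawa term by vector mesons of mass $m_V=775$~MeV gives
\[
|\bS-1|=\frac{|\omega|\,m_V^2}{16\pi F^2\kappa}\,\Big|\ln\Big(\frac{4\kappa^2}{m_V^2}-1\Big)+i\pi\Big|
\qquad(\kappa>m_V/2),
\]
which stays below $5$ for $0.42<\kappa<1$~GeV. We show results for $M=5$ and $10$. Narrow peaks and a slow growth of $|\bS|$ are harmless. For a variable bound $M(\kappa)\geq1$ the proof is unchanged if $\chi$ is replaced by
\[
\chi=\frac v\pi\int_0^{1/b}\frac{dv'\,\ln M}{v^2-v'^2},\qquad v^2=\frac1{k^2}+\frac1{b^2},\quad v'^2=\frac1{b^2}-\frac1{\kappa^2},
\]
so only weighted averages of $\ln M$ matter. On the near cut we take $c=1/2$. For comparison, the ERE curve at $m_\pi\simeq208$~MeV stays above about $-\Theta/3$ there.

To evaluate Eq.~\eqref{eq.ims} we use $F=92.1$~MeV, $m_\pi=138$~MeV, $m_K=496$~MeV, $|g_A|=0.2$, and a hyperfine splitting of $100$~MeV. Simpson's rule gives
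\begin{equation}
\im\bS\simeq0.002,\ 0.010,\ 0.027,\ 0.085,\ 0.31\quad\text{at}\quad\kappa=158,\ 180,\ 206,\ 250,\ 335~\text{MeV}.
\end{equation}
With $c=1/2$, Eq.~\eqref{eq.rho} implies $\varrho\le8\,\im\bS/\Theta$, and Eq.~\eqref{eq.eps} then gives $\epsilon\lesssim0.03$~fm at one loop. We allow $\epsilon=0.05$~fm at all three pion masses. The results are collected in Table~\ref{tab.pole}.

\begin{table}[htbp]
\centering
{\footnotesize
\begin{tabular}{c c c c | c c c c | c l}
\hline\hline
$m_\pi$ (MeV) & $a_0$ & $\delta_1$ & $y_\pi$ & $M$ & $A$ & $D$ & $y_*$ & $\kappa_v$ (MeV) & Location\\
\hline
305 & 0.630 & 0.491 & 0.269 & 5 & 0.931 & 0.130 & 0.760 & 172--206 & second RS\\
 & & & & 10 & 1.061 & 0.280 & 0.573 & 156--241 & second RS\\
208 & 0.697 & 0.496 & 0.744 & 5 & 0.998 & 0.091 & 0.896 & 164--185 & second RS\\
 & & & & 10 & 1.128 & 0.255 & 0.815 & 149--197 & second RS\\
138 & 0.730 & 0.498 & 1.303 & 5 & 1.031 & 0.072 & 0.956 & 160--176 & behind the cut\\
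 & & & & 10 & 1.161 & 0.243 & 0.888 & 146--186 & behind the cut\\
\hline\hline
\end{tabular}}
\caption{\label{tab.pole} Position of the exotic pole for the central lattice values. Lengths are in fm, $D$ in fm$^2$, and $\delta_1$ in radians. The first four intervals follow from statement (B). The last two hold to zeroth order in the discontinuity near the pole.}
\end{table}

At both lattice masses statement (B) applies. Every amplitude that satisfies (i)--(iv) and reproduces the two data has exactly one nearby pole, and it is a virtual state. The ERE roots, $\kappa_v=201$ and $183$~MeV, lie inside the intervals.

At the physical pion mass $A+\epsilon\le1.21$~fm, which is less than $y_\pi=1.30$~fm, so statement (C) applies. \emph{The exotic state is then not a pole on the second RS.} For $M=10$ the empty region extends along the imaginary axis to $\kappa\simeq240$~MeV. The value of $\bS$ at the branch point is negative at $m_\pi\simeq208$~MeV and positive at $138$~MeV, so the collision (D) takes place in between. Interpolating the intervals of Table~\ref{tab.pole} linearly in $m_\pi^2$ gives the estimate $m_c\simeq145$--$195$~MeV for $M=10$ and $160$--$180$~MeV for $M=5$.

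To locate the pole behind the cut we use perturbation theory in the discontinuity. This step is an approximation and is not part of the proof above. For $y$ on the slit, the integrand in Eq.~\eqref{eq.pade} is negative only on the stretch of the cut between the branch point and the pole, where $\im\bS\lesssim10^{-2}$. At zeroth order in that part of the measure, the argument for (B) goes through and gives the last two rows of Table~\ref{tab.pole}. At first order $\kappa_v$ shifts by a few MeV. In addition, the continuation of $\bS$ from the right lip vanishes at
\begin{equation}
k=i\kappa_v+\frac{\im\bS(i\kappa_v+0)}{d\re\bS/d\kappa}.
\end{equation}
The denominator is negative by Eq.~\eqref{eq.slope}, so the zero lies across the cut, in agreement with (D). The left lip gives its mirror image. Equations~\eqref{eq.ims} and~\eqref{eq.slope} limit the displacement to about $2$~MeV in $k$. With $W=\sqrt{m_{\Xi_{cc}}^2+k^2}+\sqrt{m_K^2+k^2}$ and $m_{\Xi_{cc}}=3621$~MeV we find, for $M=10$,
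\begin{equation}
\re W=4076\text{--}4092~\text{MeV},\qquad|\im W|\lesssim1~\text{MeV}.
\end{equation}
For $M=5$ the range narrows to $4080$--$4087$~MeV. The imaginary part is not a decay width. Because it is small, the enhancement above the $\Xi_{cc}K$ threshold is practically that of an ordinary virtual state. The ERE, however, converges only for $|k|<m_\pi$, and it cannot reach this pole in a simulation at the physical pion mass.

These intervals do not include the lattice errors, which still matter.
\begin{itemize}
\item The condition $A^2>4D$ is equivalent to $A>2v_1\tan(\tilde\delta_1/2)$. It requires $a_0\gtrsim0.56$~fm for $M=5$ and $a_0\gtrsim0.63$~fm for $M=10$. It is therefore only marginally met in the second row of Table~\ref{tab.pole}. A change of $0.05$ in $\delta_1$ moves these limits by about $0.06$~fm.
\item If (iv) holds through the vector-meson region, up to $b=2.2$~fm$^{-1}$, the requirement for $M=10$ relaxes to $a_0>0.51$~fm. This is two standard deviations below the value at $m_\pi\simeq208$~MeV.
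\item Statement (C) requires $a_0<0.95$~fm for $M=5$ and $a_0<0.82$~fm for $M=10$ at the physical point. The present value $0.73(15)$~fm favors this, but does not establish it statistically.
\end{itemize}

Finally, Ref.~\cite{Guo} reports a pair of poles for cutoffs of $1.0$ and $1.2$~GeV, with a virtual state lying between the bound state and the threshold. Such a companion cannot occur in the amplitude $1/(V^{-1}-G)$ used there. The kernel $V$ is positive and increasing, and the loop function $G$ increases below threshold, so $V^{-1}<G$ above the bound state. On the second RS, $G$ is replaced by $G+2|\rho|>G$, where $\rho$ is the phase-space factor. The denominator therefore has no zero in that interval.

\section{Conclusions}

We have calculated the two-pion cut of $\Xi_{cc}K$ scattering with $(S,I)=(1,0)$ at one loop and found it to be attractive. This sign leads to a representation of the $\bS$ matrix with a positive measure on both the right- and left-hand cuts. Under the assumptions (i)--(iv), the existence, uniqueness and position of the exotic pole then follow from the scattering length and one phase shift, with no cutoff and no fit form.

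For the central lattice values the state is virtual at the simulated pion masses. It leaves the second RS through the two-pion branch point before the physical mass is reached, and survives as a pair of poles behind the cut near $4.08$~GeV. A determination of $a_0$ at the physical point to about $0.04$~fm would test this at the level of two standard deviations or better. The second exotic state of Ref.~\cite{Guo}, with $(S,I)=(-1,1)$, involves coupled channels and is not covered by our bounds.

\begin{thebibliography}{99}
\bibitem{reviews} H.-X.~Chen, W.~Chen, X.~Liu and S.-L.~Zhu, Phys. Rept. {\bf 639}, 1 (2016); F.-K.~Guo {\it et al.}, Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 119}, 112001 (2017); arXiv:2603.28456; arXiv:2609.21921.
\bibitem{Guo} Z.-H.~Guo, Phys. Rev. D {\bf 96}, 074004 (2017), arXiv:1708.04145.
\bibitem{Yan} M.-J.~Yan {\it et al.}, Phys. Rev. D {\bf 98}, 091502 (2018), arXiv:1805.10972.
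\bibitem{Liang} Z.-R.~Liang, P.-C.~Qiu and D.-L.~Yao, arXiv:2303.03370.
\bibitem{QM} Y.~Yan, Q.~Huang, Y.~Wu, H.~Huang and J.~Ping, arXiv:2607.18672.
\bibitem{Yi} J.-Y.~Yi, Z.-R.~Liang, L.~Liu and D.-L.~Yao, JHEP {\bf 03}, 006 (2026), arXiv:2511.12611.
\bibitem{WG} P.-Q.~Wang and Z.-H.~Guo, arXiv:2606.30211.
\bibitem{vK} N.~G.~van Kampen, Phys. Rev. {\bf 91}, 1267 (1953).
\bibitem{Zheng} H.~Q.~Zheng {\it et al.}, Nucl. Phys. A {\bf 733}, 235 (2004).
\bibitem{Okubo} S.~Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).
\bibitem{Salg} M.~Salg, F.~Romero-L\'opez and W.~I.~Jay, arXiv:2506.16161.
\bibitem{Du} M.-L.~Du {\it et al.}, Phys. Rev. Lett. {\bf 131}, 131903 (2023); N.~Pitanga Lachini and R.~A.~Brice\~no, arXiv:2607.19009.
\bibitem{Dawid} S.~M.~Dawid, M.~H.~E.~Islam and R.~A.~Brice\~no, Phys. Rev. D {\bf 108}, 034016 (2023).
\bibitem{Hu} J.~Hu and T.~Mehen, Phys. Rev. D {\bf 73}, 054003 (2006).
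\bibitem{KBW} N.~Kaiser, R.~Brockmann and W.~Weise, Nucl. Phys. A {\bf 625}, 758 (1997).
\bibitem{Cauer} W.~Cauer, Bull. Amer. Math. Soc. {\bf 38}, 713 (1932).
\bibitem{Baker} G.~A.~Baker and P.~Graves-Morris, {\it Pad\'e Approximants}, 2nd ed. (Cambridge University Press, 1996).
\end{thebibliography}

\end{document}
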